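# Modular categories of unipotent groups over an arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deshpande proved that the modular categories attached to minimal idempotents on unipotent groups over an algebraically closed field of characteristic $p$ are exactly those in the class $\mathfrak C_p^\pm$. When the group and the idempotent are defined over a subfield, the Galois group acts on the category. For every field of characteristic $p$, we determine which pairs (category, Galois action) occur. There is exactly one obstruction, the Witt class of a quadratic form. Over a finite field it is a parity condition on Frobenius. We also show that every category in $\mathfrak C_p^\pm$ occurs over $\mathbb F_{p^2}$, and that this field is optimal.

## 1. Introduction

Let $k_0$ be a field of characteristic $p>0$, let $k$ be an algebraic closure, and put $\Gamma=\operatorname{Aut}(k/k_0)$. Fusion categories are linear over $\overline{\mathbb Q}_\ell$, where $\ell\ne p$. Put $\Lambda=\mathbb Q_p/\mathbb Z_p\supset\mathbb F_p$ and fix an embedding $\psi:\Lambda\to\overline{\mathbb Q}_\ell^\times$.

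A *quadratic space* has nondegenerate polar form. A *Lagrangian* is a subspace of half the dimension on which the quadratic form vanishes. A space is *hyperbolic* if it has a Lagrangian.

### Previous results

Boyarchenko and Drinfeld [BD] attach a modular category $\mathcal M_{G,e}$ to a unipotent group $G$ over $k$ and a minimal idempotent $e\in\mathscr D_G(G)$. Up to a shift, its simple objects form an $\mathbb L$-packet of character sheaves.

Let $P$ be a finite $p$-group and $\mathcal D$ a faithfully graded braided $P$-crossed category. Suppose that its neutral component is the pointed category of a metric $p$-group on which $P$ acts trivially. The equivariantizations $\mathcal D^P$, with their positive spherical structures, form the class $\mathfrak C_p^+$ when this metric group is Witt trivial. They form the class $\mathfrak C_p^-$ when it is Witt equivalent to $(\mathbb F_{p^2},\mathrm{Nm})$. We write $\xi(\mathcal C)=\pm1$ accordingly, and $\mathfrak C_p^\pm$ for the union.

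The following theorem was conjectured by Drinfeld. Its proof builds on [BD, Da, De1].

**Theorem (Deshpande [De2, Theorem 1.4]).** *Over $k$, every $\mathcal M_{G,e}$ lies in $\mathfrak C_p^\pm$, with $\xi=(-1)^{2d_e}$, where $d_e$ is the functional dimension. Every category in $\mathfrak C_p^\pm$ arises from a connected unipotent group over $k$.*

Over a finite field, character theory depends on the pair $(\mathcal M_{G,e},F^*)$, where $F$ is Frobenius. Boyarchenko [Bo2] proved that the matrix relating characters to character sheaves is block diagonal. Deshpande [De3] identified each block with the crossed $S$-matrix of such a pair. To my knowledge, the pairs that occur have not been determined, even over finite fields.

### New results

Let $\operatorname{Aut}(\mathcal C)$ be the group of isomorphism classes of braided autoequivalences of $\mathcal C$. It is finite [ENO, Theorem 4.15]. Suppose that $G$ is defined over $k_0$ and that $e$ is a minimal idempotent on $G_k$ whose isomorphism class is $\Gamma$-stable. Transport of structure gives a homomorphism
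$$\rho_{G,e}:\Gamma\longrightarrow\operatorname{Aut}(\mathcal M_{G,e}).$$
We say that $(\mathcal C,\rho)$ *occurs over $k_0$* if it is equivalent to some $(\mathcal M_{G,e},\rho_{G,e})$.

A *reduction* of $\mathcal C\in\mathfrak C_p^\pm$ is a fusion subcategory $\mathcal E$ whose centralizer $\mathcal E'$ has a faithful grading by a quadratic space $(A,q)$ over $\mathbb F_p$ such that

* the neutral component is $\mathcal E$, and
* the twist in degree $a$ is $\psi(q(a))$.

The grading is determined by $\mathcal E$, since simple objects $X,Y$ have the same degree exactly when $X\otimes Y^*\in\mathcal E$. Hence a braided autoequivalence preserving $\mathcal E$ acts on $(A,q)$.

In §3 we show that a maximal $\operatorname{Aut}(\mathcal C)$-stable fusion subcategory with trivial twist is a reduction. The resulting orthogonal representation $A_{\mathcal C}$ of $\operatorname{Aut}(\mathcal C)$ has even dimension and is independent of the choice, up to isomorphism.

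For a continuous orthogonal action $\rho$ of $\Gamma$ on $A$, put
$$\operatorname{tw}_\rho(A)=(A\otimes_{\mathbb F_p}k)^\Gamma ,$$
where $\Gamma$ acts diagonally. This is Fröhlich's twist [Fr]. It is a quadratic space over the perfect closure $k^\Gamma$ of $k_0$.

**Theorem A.** *Let $k_0$ be any field of characteristic $p$.*

1. *Let $G$ be a unipotent group over $k_0$, connected or not, and let $e$ be a $\Gamma$-stable minimal idempotent. Put $\mathcal C=\mathcal M_{G,e}$ and $\rho=\rho_{G,e}$. Then $\rho$ is continuous and $\operatorname{tw}_\rho(A_{\mathcal C})$ is hyperbolic.*
2. *Let $\mathcal C\in\mathfrak C_p^\pm$ and let $\rho:\Gamma\to\operatorname{Aut}(\mathcal C)$ be continuous. If $\operatorname{tw}_\rho(A_{\mathcal C})$ is hyperbolic, then $(\mathcal C,\rho)$ occurs for a connected unipotent group over $k_0$.*

For $k_0=k$ the condition is automatic, and part 2 is Deshpande's realization theorem.

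Define $\varepsilon:\operatorname{Aut}(\mathcal C)\to\{\pm1\}$ by
$$\varepsilon(\Phi)=(-1)^{\dim(1-\Phi)A_{\mathcal C}} .$$
This is the Dickson invariant, and for odd $p$ it is the determinant. Let $\nu:\Gamma\to\mathbb Z/2$ describe the action of $\Gamma$ on $\mathbb F_{p^2}$.

**Corollary B.** *Let $\mathcal C\in\mathfrak C_p^\pm$ and $\Phi\in\operatorname{Aut}(\mathcal C)$. Then $(\mathcal C,\Phi)\simeq(\mathcal M_{G,e},F^*)$ for some connected unipotent group over $\mathbb F_{p^r}$ and some $F$-stable $e$ if and only if*
$$\varepsilon(\Phi)=\xi(\mathcal C)^r .$$
*More generally, if $k_0$ is a $C_1$ field, or any field of characteristic $2$, a continuous $\rho$ occurs if and only if*
$$\varepsilon(\rho(\sigma))=\xi(\mathcal C)^{\nu(\sigma)}\quad\text{for all }\sigma\in\Gamma. \tag{1}$$

Together with [De3], this determines which crossed $S$-matrices occur for unipotent groups over a given finite field.

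**Corollary C.** *Every category in $\mathfrak C_p^+$ occurs over $\mathbb F_p$, and every category in $\mathfrak C_p^-$ occurs over $\mathbb F_{p^2}$, with trivial Galois action. For every $p$, there is a category in $\mathfrak C_p^-$ that does not occur, with any action, over any field not containing $\mathbb F_{p^2}$.*

**Corollary D.** *Let $p$ be odd. Every even-dimensional quadratic space over $k^\Gamma$ is of the form $\operatorname{tw}_\rho(A_{\mathcal C})$. Condition (1) is not sufficient over $\overline{\mathbb F}_p(s,t)$.*

The main new construction is in §4. It produces a skew-symmetric biextension from a Galois-stable Lagrangian in $A\otimes k$. In §7 we glue this biextension to a finite group stack obtained from $\mathcal C$.

Several ingredients adapt earlier ideas. Reductions are a variant of the core of [DGNO, §5]. Section 5 makes the reduction process of [Bo1, BD] canonical. Group stacks appear in this subject in [Ka]. The use of Witt-vector-valued functions to kill cocycles, and the passage to connected groups, come from [De2].

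## 2. Conventions and quoted results

Perfection does not change categories of étale sheaves. A smooth group over $k^\Gamma$ is defined over some $k_0^{1/p^n}$. Its $n$-th Frobenius twist is then defined over $k_0$ and has the same perfection. So, in proving Theorem A, **we assume that $k_0$ is perfect, and we work with perfect groups**. Every perfect unipotent group is the perfection of an algebraic one [Bo1, Appendix A]. We write $V^*$ for the Serre dual of a connected commutative unipotent group $V$.

**Biextensions** ([Bo1, Appendix A], [Da, §2]). A biextension $E$ of $V\times V$ by $\Lambda$ corresponds to a homomorphism $\phi:V\to V^*$, $y\mapsto E|_{V\times y}$. It is *skew-symmetric* if it is trivial on the diagonal, and *nondegenerate* if $\phi$ is an isogeny.

Suppose both hold, and put $A=\ker\phi$. Let $\Delta$ be the section of $E$ on the diagonal, and let $s_a$ be the section on $V\times a$ for $a\in A$, both normalized at $0$. Then
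$$q(a)=s_a(a)-\Delta(a)$$
is a nondegenerate quadratic form. We call $(A,q)$ the *metric group* of $E$.

**Admissible pairs** ([BD]; see [De2, Definition 2.2 and Theorem 2.9]). Let $\mathcal L$ be a multiplicative local system on a connected subgroup $N\subset G$, and let $G'$ be the normalizer of $(N,\mathcal L)$. The pair is *admissible* if:

* $G'^\circ/N$ is commutative, and its biextension defined by $\mathcal L$ and the commutator is nondegenerate;
* for $g\notin G'$, the systems $\mathcal L$ and ${}^g\mathcal L$ are not isomorphic on $(N\cap{}^gN)^\circ$.

Put $e_{\mathcal L}=\mathcal L[2\dim N](\dim N)$. For an admissible pair, $e=\operatorname{ind}_{G'}^Ge_{\mathcal L}$ is a minimal idempotent, and induction is an equivalence of modular categories $\mathcal M_{G',e_{\mathcal L}}\simeq\mathcal M_{G,e}$.

**Central pairs** ([De1]; [De2, Theorem 2.12 and Propositions 2.20, 2.21]). We call an admissible pair *central* if $G'=G$ and $V=G^\circ/N$ is central in $G/N$. Put $e=e_{\mathcal L}$ and $P=\pi_0G$, and let $A\subset V$ be the metric group. Then $\mathcal M_{G,e}=\widetilde{\mathcal M}^P$ for a faithfully graded pointed braided $P$-crossed category $\widetilde{\mathcal M}\subset\mathscr D_{G^\circ}(G)$ with positive spherical structure.

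The simple objects of $\widetilde{\mathcal M}$ are the translates $e^x=e*\delta_x$. They are indexed by the cosets $Nx$ for which the pullback of $\mathcal L$ under $v\mapsto[v,x]$ is trivial on $G^\circ$. Those in the neutral component are indexed by $A$. In particular, $\dim\mathcal M_{G,e}=|P|^2|A|$.

As in [De2], the braiding $M*X\to X*M$ uses the equivariant structure of $X$. Accordingly, a half-braiding on $X$ consists of maps $Y\otimes X\to X\otimes Y$.

**Fusion categories.** A category $\mathcal C\in\mathfrak C_p^\pm$ has positive integer dimensions, $\dim\mathcal C$ is an even power of $p$, and its Gauss sum is $\xi(\mathcal C)\sqrt{\dim\mathcal C}$ [De2, Appendix C]. We use the following standard facts.

* **(C1)** For fusion subcategories of a modular category $\mathcal C$, we have $\mathcal E''=\mathcal E$ and $\dim\mathcal E\dim\mathcal E'=\dim\mathcal C$. Also $\dim(\mathcal E_1\vee\mathcal E_2)\dim(\mathcal E_1\cap\mathcal E_2)=\dim\mathcal E_1\dim\mathcal E_2$. For simple $X$, the number $(\dim X)^2$ divides $\dim\mathcal C$. See [DGNO, §3] and [EGNO, Chapter 8].
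* **(C2)** Let $\mathcal E\subset\mathcal C\in\mathfrak C_p^\pm$ have trivial twist. Then $\mathcal E=\operatorname{Rep}P$. Let $R\in\mathcal E$ be the algebra of functions on $P$. The category $\mathcal D=\mathcal C_R$ of $R$-modules is an integral, faithfully graded braided $P$-crossed category, and $\mathcal C=\mathcal D^P$. Its neutral component $\mathcal A$ is modular, and $\mathcal E'=\mathcal A^P$. The Gauss sum of $\mathcal C$ is $|P|$ times that of $\mathcal A$. See [DGNO, §4 and Theorem 6.16].
* **(C3)** In (C2), the free module functor and the inclusion of $\mathcal A$ lift to a braided equivalence $\mathcal C\boxtimes\mathcal A^{\mathrm{rev}}\simeq\mathcal Z(\mathcal D)$ [DMNO, Corollary 3.30].
* **(C4)** In (C2), the number of simple objects of $\mathcal D_g$ equals the number of $g$-fixed simple objects of $\mathcal A$ [Bi, Proposition 1.1].
* **(C5)** A braided tensor functor from a modular category to a braided fusion category is fully faithful [DMNO, Corollary 3.26].

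**Galois cohomology** ([Se, I.3.4 and II.2.2]). We have $\operatorname{cd}_p\Gamma\le1$. Thus $H^2(\Gamma,M)=0$ for every finite $p$-primary module $M$. Moreover, continuous homomorphisms from $\Gamma$ lift through surjections of finite groups whose kernel is a $p$-group.

## 3. Reductions

Fix $\mathcal C\in\mathfrak C_p^\pm$ and a subgroup $S\subset\operatorname{Aut}(\mathcal C)$. Let $\mathcal E$ be maximal among the $S$-stable fusion subcategories with trivial twist. We use the notation of (C2). Note that $P$ is a $p$-group by (C1).

Let $\Pi$ be the group of isomorphism classes of pairs $(\Phi,\iota)$, where $[\Phi]\in S$ and $\iota:\Phi(R)\to R$ is an algebra isomorphism. By uniqueness of fibre functors, $\Pi\to S$ is onto. Its kernel is a quotient of $\operatorname{Aut}(R)=P$. Each pair induces a tensor autoequivalence of $\mathcal D$ preserving $\mathcal A$. The induced autoequivalence of $\mathcal Z(\mathcal D)$ preserves $\mathcal C$ and restricts to $\Phi$ on it.

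**Proposition 3.1.** *The subcategory $\mathcal E$ is a reduction, and $\mathcal D$ is pointed. The space $A$ is the group of simple objects of $\mathcal A$. It has no nonzero $S$-stable subspace on which $q$ vanishes. It has even dimension, and it is hyperbolic exactly when $\xi(\mathcal C)=1$.*

*Proof.* Let $\mathcal F\subset\mathcal A$ be a $\Pi$-stable fusion subcategory with trivial twist. Then $\mathcal F^P\supset\mathcal E$ is $S$-stable and has trivial twist. By maximality,
$$\mathcal F=\mathrm{Vec}. \tag{2}$$

*Step 1: $\mathcal A$ is pointed.* By (C1), the dimensions of its simple objects and of its fusion subcategories are powers of $p$. Let $\mathcal F$ be the centralizer in $\mathcal A$ of all invertible objects, and let $J$ be the group of invertible objects of $\mathcal F$. The twist is a homomorphism $J\to\{\pm1\}$, and it is injective by (2).

Suppose $X\in\mathcal A$ is simple and not invertible. Then $X\otimes X^*\in\mathcal F$. If $\mathcal F$ is pointed, this object is multiplicity free, so $|J|\ge p^2$. Otherwise $\dim\mathcal F>p^2$, and $|J|\equiv\dim\mathcal F\equiv0\pmod{p^2}$. Both cases contradict $|J|\le2$.

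Thus $\mathcal A$ corresponds to a metric group $(A,\theta)$, with $\theta$ written multiplicatively and with bicharacter $\beta$. Its order is an even power of $p$, and its Gauss sum $\tau=\xi(\mathcal C)\sqrt{|A|}$ is a nonzero integer. From (2) we get:

$(*)$ If $0\ne J\subset J^\perp$ is a $\Pi$-stable subgroup, then $p=2$ and $J=\{0,f\}$ with $\theta(f)=-1$.

*Step 2: $pA=0$.* Otherwise apply $(*)$ to $J=A[p]\cap pA$, and write $f=2y$. Then $y$ has order $4$ and $\theta(y)$ is a primitive eighth root of unity. Hence $A=\langle y\rangle\perp A'$, and $2A'=0$ because $|J|=2$. The Gauss sum of $\langle y\rangle$ is $2\theta(y)$, and that of $A'$ lies in $\mathbb Q(i)$. Their product cannot be a nonzero integer.

*Step 3: $\theta^p=1$.* For odd $p$ this follows from Step 2. For $p=2$, the character $\theta^2$ equals $\beta(c,\cdot)$ for a unique $c$, which is $\Pi$-fixed. Then
$$\tau=\sum_x\theta(x+c)=\theta(c)\sum_x\theta(x)^{-1}=\theta(c)\tau .$$
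So $\theta(c)=1$, and $c=0$ by (2). We may therefore write $\theta=\psi\circ q$ with $q$ valued in $\mathbb F_p$.

*Step 4: $P$ acts trivially on $A$.* Otherwise $B=(A^P)^\perp$ is nonzero, and hence so is $J=B^P$. By $(*)$, $p=2$ and $J=\{0,f\}$ with $q(f)=1$.

If $B\ne J$, choose $u\in B\setminus J$ whose class modulo $J$ is $P$-fixed. Since $q(u+f)\ne q(u)$, the element $u$ is itself fixed, a contradiction. So $B=J$, and $A^P$ has index $2$.

For $g\in P$ acting nontrivially, (C4) now shows that $\mathcal D_g$ has $|A|/2$ simple objects. Tensoring with $A$ permutes them transitively, and their squared dimensions sum to $|A|$. They therefore have dimension $\sqrt2$, which contradicts integrality.

By Step 4, $\mathcal E'=\mathcal A^P$ is graded by $A$ as required. By (C4), every $\mathcal D_g$ has $|A|$ simple objects, so $\mathcal D$ is pointed. The remaining assertions follow from (2) and the value of $\tau$. ∎

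**Lemma 3.2.** *Let $\mathcal E_1,\mathcal E_2$ be $S$-stable reductions. Then $(A_1,q_1)\perp(A_2,-q_2)$ has an $S$-stable Lagrangian.*

*Proof.* The category $\mathcal E_1'\cap\mathcal E_2'=(\mathcal E_1\vee\mathcal E_2)'$ is graded by $A_1\oplus A_2$, with neutral component $\mathcal E_1\cap\mathcal E_2$. The support $B$ of this grading is an $S$-stable subgroup. Comparing twists gives $q_1=q_2$ on $B$. By (C1),
$$|B|=\frac{\dim\mathcal C}{\dim(\mathcal E_1\vee\mathcal E_2)\dim(\mathcal E_1\cap\mathcal E_2)}=\frac{\dim\mathcal C}{\dim\mathcal E_1\dim\mathcal E_2}=\sqrt{|A_1||A_2|}.\qquad∎$$

If both reductions are maximal, then $B\cap A_i=0$, so $B$ is the graph of an equivariant isometry. Taking $S=\operatorname{Aut}(\mathcal C)$ shows that $A_{\mathcal C}$ is well defined. Taking $S=\rho(\Gamma)$ in the lemma and using Witt cancellation gives the following.

**Corollary 3.3.** *For any $\rho(\Gamma)$-stable reduction with space $A$, the form $\operatorname{tw}_\rho(A)$ is hyperbolic if and only if $\operatorname{tw}_\rho(A_{\mathcal C})$ is.*

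## 4. Biextensions over $k_0$

For a function $h$, let $\mathrm{AS}(h)$ be the torsor $t^p-t=h$. Put $\mathcal R=k_0\{F^{\pm1}\}=\operatorname{End}(\mathbb G_a)$, with the involution $(aF^i)^*=F^{-i}a$.

A connected commutative unipotent group over $k_0$ killed by $p$ is isomorphic to some $\mathbb G_a^n$. Its biextensions are the torsors $\mathrm{AS}(x\cdot\phi y)$ with $\phi\in M_n(\mathcal R)$. For a skew-symmetric biextension, $\phi^*=-\phi$, and each diagonal entry has the form
$$\sum_{i=1}^m(a_iF^i-F^{-i}a_i) \tag{3}$$
by [Da, §4.1]. In particular, $\phi=w-w^*$ for some $w\in M_n(\mathcal R)$. In the nondegenerate case, the metric group is a quadratic space over $\mathbb F_p$ with a $\Gamma$-action.

**Proposition 4.1.** *Let $A$ be the metric group of a nondegenerate skew-symmetric biextension of $\mathbb G_a^n$ over $k_0$. Then $\operatorname{tw}(A)$ is hyperbolic.*

*Proof.* Suppose first that $n=1$, so that $\phi$ is given by (3) with $a_m\ne0$. Then $A\subset k$ has dimension $2m$ over $\mathbb F_p$. Consider the quadratic form
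$$h(X_{-m},\dots,X_{m-1})=\sum_{i=1}^m\sum_{j=0}^{i-1}a_i^{p^{j-i}}X_jX_{j-i}.$$
Let $g(x)$ be its value at $X_j=x^{p^j}$. Telescoping gives $g(x)^p-g(x)=x\,\phi(x)$. Thus $\Delta=g$ and $s_a=0$, so $q=-g|_A$.

By the Moore determinant, the map
$$A\otimes k\longrightarrow k^{2m},\qquad a\otimes t\longmapsto(ta^{p^j})_{-m\le j<m},$$
is an isomorphism. It is $\Gamma$-equivariant and carries $q$ to $-h$. The subspace $X_{-m}=\dots=X_{-1}=0$ is a Lagrangian defined over $k_0$.

For general $n$, regard $\phi$ as a nondegenerate skew-Hermitian form over the division ring of fractions of the Euclidean domain $\mathcal R$. Since the involution is not the identity, this form has an orthogonal basis, also when $p=2$. Clearing denominators gives an isogeny $f\in M_n(\mathcal R)$ such that $f^*\phi f$ is diagonal.

Let $(A',q')$ be the metric group of this pulled-back biextension. By the first case, $\operatorname{tw}(A')$ is hyperbolic. Put $J=\ker f$. On $f^{-1}(A)$ we have $q'=q\circ f$, so $q'|_J=0$ and $f^{-1}(A)\subset J^\perp$. Dual isogenies have kernels of the same order, so $|A'|=|A||J|^2$. Hence $J^\perp/J\cong A$ equivariantly. Thus $\operatorname{tw}(A)$ is Witt equivalent to $\operatorname{tw}(A')$. ∎

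**Proposition 4.2.** *Let $(A,q)$ be a quadratic space over $\mathbb F_p$ with a continuous $\Gamma$-action. Suppose that $A\otimes k$ has a $\Gamma$-stable Lagrangian $L$ with $L\cap A=0$. Then $(A,q)$, with its action, is the metric group of a nondegenerate skew-symmetric biextension of some $\mathbb G_a^n$ over $k_0$.*

*Proof.* Regard $\mathbf A=A\otimes k$ as a vector group, with the $k_0$-structure given by the diagonal action. Extend $q$ and its polar form $b$ to $\mathbf A$. The map $F(a\otimes t)=a\otimes t^p$ is defined over $k_0$, and
$$q(Fx)=q(x)^p,\qquad b(Fx,Fy)=b(x,y)^p.$$
The isogeny $\wp=F-1$ has kernel $A$. Put $\widetilde V=\wp^{-1}(L)$.

We first show that $\widetilde V$ is connected. Since $\widetilde V=\widetilde V^\circ+A$, it suffices to show that $A\subset\widetilde V^\circ$. Let $a\in A$ be orthogonal to $A\cap\widetilde V^\circ$. The function $b(x,a)$ on $\widetilde V^\circ$ descends along $\wp$ to a function $h$ on $L$, and $h^p-h=b(\cdot,a)$. Comparing degrees shows that a nonzero linear function is not of the form $h^p-h$. So $a\in L^\perp=L$, and $a=0$. This proves connectedness.

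Now consider the biextension
$$E=\mathrm{AS}\bigl(b(\wp x,y)\bigr)$$
of $\widetilde V\times\widetilde V$. Since $q(\wp x)=0$, expanding $q(x+\wp x)$ gives
$$b(\wp x,x)=q(x)^p-q(x).$$
So $E$ is skew-symmetric, with $\Delta(x)=q(x)$. For $a\in A$, the function $s_a(x)=b(x,a)$ is a section of $E|_{\widetilde V\times a}$, and
$$s_a(a)-\Delta(a)=2q(a)-q(a)=q(a).$$

The homomorphism attached to $E$ is the composite
$$\widetilde V\longrightarrow\mathbf A/L\cong L^*\xrightarrow{\ \wp^*\ }\widetilde V^* .$$
The kernel of $\wp^*$ has order $|A|$. It contains the image of $A$, which also has order $|A|$ because $A\cap L=0$. So the composite has kernel $A\oplus L_0$, where $L_0=\widetilde V\cap L=L\cap F^{-1}L$.

The group $L_0$ is a linear subspace, hence connected. Therefore $E$ descends to a nondegenerate skew-symmetric biextension of $V=\widetilde V/L_0$, with metric group $(A,q)$ [Da, §§3.2 and 5]. The construction is defined over $k_0$, and $pV=0$. ∎

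## 5. Admissible pairs defined over $k_0$

**Lemma 5.1.** *Let $U$ be a connected unipotent group over $k_0$. Let $X$ be a transitive $U(k)$-set with closed stabilizers, carrying a compatible action of $\Gamma$ with open stabilizers. Then $X^\Gamma\ne\emptyset$.*

*Proof.* We use induction on $\dim U$. Choose a central $k_0$-subgroup $Z\cong\mathbb G_a$. By induction, some $Z(k)$-orbit is $\Gamma$-stable. This orbit is a torsor under a quotient of $Z$ defined over $k_0$, which is $0$ or $\mathbb G_a$. Since $H^1(\Gamma,k)=0$, it has a fixed point. ∎

**Proposition 5.2.** *If $(\mathcal C,\rho)$ occurs over $k_0$, then it occurs for the idempotent $e_{\mathcal L}$ of a $\Gamma$-stable central pair $(N,\mathcal L)$ on a $k_0$-group $G'$ such that $G'^\circ/N$ is killed by $p$.*

*Proof.* Let $(G,e)$ realize $(\mathcal C,\rho)$. We first work over $k$.

*Step 1: chains.* Start with $G_0=G$ and $N_0=1$. Suppose we have a connected normal subgroup $N_i\subset G_i$ and a $G_i$-invariant multiplicative local system $\mathcal L_i$ on it. Let $V_i$ be the identity component of the centre of $G_i/N_i$. The commutator defines a $G_i$-equivariant homomorphism
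$$\phi_i:G_i^\circ/N_i\longrightarrow V_i^*,$$
which is skew-symmetric on $V_i$ [Bo1, §A.13]. Define $I_i\subset V_i$ as follows.

* If $(V_i\cap\ker\phi_i)^\circ\ne0$, let $I_i$ be this group.
* Otherwise, if $pV_i\ne0$, let $I_i$ be the last nonzero group $p^jV_i$.
* Otherwise, stop.

The biextension is trivial on $I_i\times I_i$. In the second case this holds because $j\ge1$ and $pI_i^*=0$. By [Bo1, Proposition 7.7], triviality of the commutator pullback implies that $\mathcal L_i$ extends to a multiplicative local system on the preimage $N_{i+1}$ of $I_i$. Choose an extension $\mathcal L_{i+1}$, and let $G_{i+1}$ be its stabilizer in $G_i$.

The process stops because $\dim N_i$ increases. We call the resulting sequence a *chain*. Its only choices are the isomorphism classes of the $\mathcal L_i$.

*Step 2: the last pair is admissible.* Suppose the chain stops at $n$. Then $(\ker\phi_n)^\circ$ is a connected normal subgroup of the nilpotent group $G_n/N_n$, and it meets $V_n$ in a finite group. It must be trivial, since otherwise its last nontrivial iterated commutator with $G_n/N_n$ would be connected and central. Comparing dimensions gives $G_n^\circ/N_n=V_n$. So $(N_n,\mathcal L_n)$ is a central pair on $G_n$, and $pV_n=0$.

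An element of $G_i\setminus G_{i+1}$ normalizes $N_{i+1}$ and moves $\mathcal L_{i+1}=\mathcal L_n|_{N_{i+1}}$. Hence the last pair is admissible for $G$, with normalizer $G_n$. The stabilizer of the chain is also $G_n$.

Let $X$ be the set of chains whose last pair induces $e$. We show that $X$ is a single $G(k)$-orbit.

Call two pairs *compatible* if their local systems are isomorphic on the identity component of the intersection of their groups. A nontrivial multiplicative local system on a connected group has no compactly supported cohomology. So $e_{\mathcal L'}*e_{\mathcal L}=0$ for incompatible pairs.

For an admissible pair with normalizer $G'$, put $f_{\mathcal L}=\operatorname{ind}_{G'}^Ge_{\mathcal L}$. The complex $M*f_{\mathcal L}$ is the compactly supported direct image of a family over $G/G'$ with fibres $M*{}^ge_{\mathcal L}$. Base change gives
$$e_{\mathcal L}*f_{\mathcal L}\cong e_{\mathcal L},\qquad e_{\mathcal L'}*f_{\mathcal L}\ne0\ \Longrightarrow\ \mathcal L'\text{ is compatible with some }{}^g\mathcal L. \tag{4}$$

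*Step 3: $X$ is nonempty.* Suppose $M=e_{\mathcal L_i}*e\ne0$, and fix one extension $\mathcal L'$ to $N_{i+1}$. Restrict $M$ to a coset $N_{i+1}g$ on which it is nonzero, and tensor with the translate of $\mathcal L'^{-1}$. The result descends to a nonzero complex on $I_i$. Its Fourier–Deligne transform has a nonzero stalk. This gives a twist $\mathcal L_{i+1}$ of $\mathcal L'$ by a point of $I_i^*$ such that $e_{\mathcal L_{i+1}}*e\ne0$.

We thus obtain a chain with $e_{\mathcal L_n}*e\ne0$. By (4), $f_{\mathcal L_n}*e\ne0$. Both idempotents are minimal, so they are isomorphic.

*Step 4: transitivity.* By (4), the last pairs of two chains in $X$ become compatible after conjugating one chain. The chains are then equal. Indeed, if they agree through stage $i$, they either both stop or have the same $N_{i+1}$. In the latter case, compatibility forces the two systems $\mathcal L_{i+1}$ to agree.

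*Step 5: descent.* The group $\Gamma$ acts on $X$ with open stabilizers, since every chain is defined over a finite extension. If $G$ is connected, Lemma 5.1 gives a $\Gamma$-fixed chain.

In general, embed $G$ in a unitriangular group $U$ over $k_0$, and apply the lemma to $U(k)\times^{G(k)}X$. For a fixed point $[u,x]$, the elements $z_\sigma=u^{-1}\sigma(u)$ lie in $G(k)$ and satisfy $z_\sigma\sigma(x)=x$. The group $uGu^{-1}$ is defined over $k_0$, and its Galois action corresponds to $\operatorname{Ad}(z_\sigma)\circ\sigma$ on $G$. Inner automorphisms act on $\mathscr D_G(G)$ by braided functors isomorphic to the identity. So replacing $G$ by $uGu^{-1}$ does not change $(\mathcal C,\rho)$, and we again have a fixed chain.

For a fixed chain, $G_n$ and $N_n$ are defined over $k_0$. The induction equivalence from $G_n$ to $G$ is canonical, so it commutes with transport by $\Gamma$. ∎

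## 6. Twisted groups

We work on the étale site of perfect $k_0$-schemes. A *twisted group* is a group stack $\mathcal Q$ whose sheaf of isomorphism classes is a unipotent group $Q$, and with $\operatorname{Aut}(1)=\Lambda$, on which conjugation is trivial. Thus $\mathcal Q\to Q$ is a multiplicative $\Lambda$-gerbe. We write its product by juxtaposition.

Suppose $V=Q^\circ$ is central in $Q$. For $v\in V$ and $x\in Q$, the torsor
$$E_{v,x}=\operatorname{Isom}(vx,xv)$$
does not depend on the local lifts of $v$ and $x$ to $\mathcal Q$. It is multiplicative in each variable and trivial on the diagonal of $V$. We call $\mathcal Q$ *nondegenerate* if $V$ is central and $E|_{V\times V}$ is nondegenerate.

Assume this, and let $(A,q)$ be the metric group. Let $K$ be the kernel of $Q\to V^*$, $x\mapsto E|_{V\times x}$. Since $V\to V^*$ is onto, there is an exact sequence
$$1\to A\to K\to\pi_0Q\to1 .$$
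Let $\mathcal K\subset\mathcal Q$ be the preimage of $K$. Linearizing $\mathcal K(k)$ by means of $\psi$ gives a pointed fusion category $\mathcal D(\mathcal Q)$.

For $x\in K$, the torsor $E|_{V\times x}$ has a unique section
$$\gamma_{v,x}:vx\longrightarrow xv$$
that is the identity at $v=1$. By uniqueness, $\gamma$ is multiplicative in both variables. Also $\gamma_{a,a}=q(a)$ for $a\in A$.

So each $a\in A$, with the half-braiding $\gamma_{a,x}^{-1}:xa\to ax$, is an object of $\mathcal Z(\mathcal D(\mathcal Q))$. These objects span a fusion subcategory of dimension $|A|$. Let $\mathcal C(\mathcal Q)$ be its centralizer. By (C1),
$$\dim\mathcal C(\mathcal Q)=|K|^2/|A|=|\pi_0Q|^2|A|. \tag{5}$$

The group $\Gamma$ acts on $\mathcal K(k)$, and hence on $\mathcal C(\mathcal Q)$. This action is continuous, because lifts of the finitely many elements of $K$, and isomorphisms comparing their products, exist over a finite extension.

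A $\Gamma$-stable central pair $(N,\mathcal L)$ on a $k_0$-group $G$ gives an example. Let $\widetilde N$ be the central extension of $N$ by $\Lambda$ corresponding to $\mathcal L^{-1}$ under $\psi$. It has no nontrivial automorphisms, since $N$ is connected. Therefore it descends to $k_0$, and the action of $G$ lifts to make $\widetilde N\to G$ a crossed module. The quotient $[G/\widetilde N]$ is a nondegenerate twisted group, and its $E|_{V\times V}$ is the commutator biextension of $\mathcal L$.

**Proposition 6.1.** *For such a pair, $\mathcal M_{G,e_{\mathcal L}}\simeq\mathcal C([G/\widetilde N])$ as braided categories, compatibly with $\Gamma$.*

*Proof.* Put $e=e_{\mathcal L}$ and $\mathcal Q=[G/\widetilde N]$. A point of $\widetilde N$ over $n$ trivializes $\mathcal L_n^{-1}$, and so gives an isomorphism $e^x\to e^{nx}$. Together with the canonical isomorphisms $e^x*e^y\cong e^{xy}$, this makes $x\mapsto e^x$ a $\Gamma$-equivariant monoidal functor on $\mathcal Q(k)$. By the description of simple objects in §2, it induces an equivalence $\mathcal D(\mathcal Q)\simeq\widetilde{\mathcal M}$.

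The braiding lifts the forgetful functor $\mathcal M_{G,e}\to\widetilde{\mathcal M}$ to a $\Gamma$-equivariant braided functor
$$\mathcal M_{G,e}\longrightarrow\mathcal Z(\mathcal D(\mathcal Q)).$$
It is fully faithful by (C5).

Let $X\in\mathcal M_{G,e}$. As a $G^\circ$-equivariant complex, $X$ is a sum of objects $e^x$. On such a summand, the braiding $e^v*e^x\to e^x*e^v$, for $v\in G^\circ$, is given by the equivariant structure. As $v$ varies, it is a section of the rank one local system on $G^\circ$ associated with $E_{v,x}$. This section is the identity at $v=1$, so it equals $\gamma_{v,x}$.

Taking $v$ over $A$ shows that $X$ lands in $\mathcal C(\mathcal Q)$. By (5), the two categories have the same dimension, so the functor is an equivalence onto $\mathcal C(\mathcal Q)$. ∎

**Proposition 6.2.** *Every nondegenerate twisted group over $k_0$ is equivalent to $[G/\widetilde N]$ for a $\Gamma$-stable central pair on a unipotent $k_0$-group $G$.*

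*Proof.* Since $Q$ is affine of characteristic $p$, Artin–Schreier–Witt theory gives $H^2_{\text{ét}}(Q,\Lambda)=0$. So there is a section $s:Q\to\mathcal Q$. Let $T$ be the torsor on $Q^2$ with fibres
$$T_{x,y}=\operatorname{Isom}\bigl(s(xy),s(x)s(y)\bigr).$$
Write $d$ for the bar differential, both on torsors and on functions. The associator is a section $w$ of $dT$, and the pentagon axiom says that $dw=0$. The pair $(T,w)$ determines $\mathcal Q$.

By quasi-compactness, $(T,w)$ is induced from a pair with structure group $C=\mathbb Z/p^n=W_n(\mathbb F_p)$ for some $n$, where $W_n$ denotes Witt vectors of length $n$. We use the same letters for this pair. Every $W_n$-torsor on an affine scheme is trivial, so there is a $C$-equivariant morphism $t:T\to W_n$. Then
$$\alpha=(dt)(w):Q^3\longrightarrow W_n$$
is a $3$-cocycle.

Let $Q$ act on $\operatorname{Maps}(Q,W_n)$ by $(xu)(g)=u(gx)$, and put $\eta(x,y)(g)=\alpha(g,x,y)$. The cocycle identity says that $d\eta=\alpha$, where $W_n$ is embedded as the constant maps.

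We now replace this space of maps by a finite-dimensional group. Choose a finite-dimensional translation-stable subspace $B\subset\mathcal O(Q)$ containing $1$, such that all Witt coordinates of $\alpha$ lie in $B\otimes\mathcal O(Q^2)$. Let $B^{[m]}$ be the span of all products of $m$ elements of $B$. Let $U$ consist of the Witt vectors $(u_0,\dots,u_{n-1})$ with $u_i\in B^{[p^i]}$.

The $i$-th Witt addition and negation polynomials are homogeneous of weight $p^i$, when the $j$-th coordinate has weight $p^j$. So $U$ is a group. As a variety it is an affine space, hence connected. It is $Q$-stable and contains $W_n$ and the values of $\eta$.

Put $N=U/C$. The map $t-\eta:T\to U$ is $C$-equivariant and satisfies $d(t-\eta)(w)=0$. It therefore descends to a $2$-cocycle $f:Q^2\to N$. It identifies $T$ with the torsor of lifts of $f$ to $U$, and $w$ with the zero lift of $df=0$.

Let $G$ be the extension of $Q$ by $N$ defined by $f$. It is unipotent. For the section $x\mapsto(0,x)$, the stack $[G/U]$ has exactly the torsor and associator just described. Hence $[G/\widetilde N]\simeq\mathcal Q$, where $\widetilde N$ is the pushout of $U$ along $C\to\Lambda$. Nondegeneracy of $\mathcal Q$ says precisely that the corresponding pair is central. ∎

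## 7. Proof of Theorem A

### Part 1

By Proposition 5.2, we may assume that $e$ comes from a $\Gamma$-stable central pair with $V\cong\mathbb G_a^n$. Proposition 6.1 shows that $\rho$ is continuous.

The centralizer of $\mathcal E=\operatorname{Rep}(\pi_0G)$ in $\mathcal M_{G,e}$ consists of the objects supported on $G^\circ$. Since $G$ acts trivially on $V$, this centralizer is graded by support in the metric group $A\subset V$. The neutral component is $\mathcal E$, and the twist in degree $a$ is $\psi(\gamma_{a,a})=\psi(q(a))$.

So $\mathcal E$ is a $\Gamma$-stable reduction, and the action on $A\subset V(k)$ is the natural one. Proposition 4.1 and Corollary 3.3 finish the proof. ∎

### Part 2

Apply Proposition 3.1 with $S=\rho(\Gamma)$. We obtain $(A,q)$, the group $\Pi$, and a pointed category $\mathcal D$. Its simple objects form a $p$-group $K\supset A$.

*Step 1: a finite twisted group.* The kernel of $\Pi\to S$ is a $p$-group, so $\rho$ lifts to $\Pi$. This gives a continuous homomorphism $\rho'$ from $\Gamma$ to the group $\operatorname{Aut}^\otimes(\mathcal D)$ of isomorphism classes of tensor autoequivalences. The induced action on $\mathcal Z(\mathcal D)$ restricts to $\rho$ on $\mathcal C$.

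The group $\overline{\mathbb Q}_\ell^\times$ is the product of $\psi(\Lambda)$ and a uniquely $p$-divisible group. Hence $\mathcal D=\mathrm{Vec}_K^\omega$ for a normalized $\Lambda$-valued cocycle $\omega$. For the same reason, every tensor autoequivalence is represented by an automorphism of $K$ together with a normalized $\Lambda$-valued $2$-cochain.

These representatives form a group $\Sigma$, which acts strictly on the skeletal $2$-group $(K,\Lambda,\omega)$. The kernel of $\Sigma\to\operatorname{Aut}(K)$ is an abelian $p$-primary torsion group. Thus $\Sigma$ is locally finite, and some finite subgroup of it surjects onto $\rho'(\Gamma)$ with kernel a $p$-group. So $\rho'$ lifts continuously to this subgroup. Galois descent gives a twisted group $\mathcal K$ over $k_0$ whose linearization is $\mathcal D$, with the action $\rho'$.

By (C3), the centralizer of $\mathcal C$ in $\mathcal Z(\mathcal D)$ is pointed. Its simple objects $\hat a$ lie over the elements $a\in A$ and have self-braiding $\psi(-q(a))$. In particular, $A$ is central in $K$.

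The half-braiding of $\hat a$ is a function on $K$ whose coboundary takes values in $\psi(\Lambda)$. Since $K$ is a $p$-group, the function itself takes values in $\psi(\Lambda)$. So $\hat a$ is an object of the Drinfeld centre of $\mathcal K_k$. The map $a\mapsto[\hat a]$ is a $\Gamma$-equivariant homomorphism.

*Step 2: a connected twisted group.* By Corollary 3.3, $A\otimes k$ has a $\Gamma$-stable Lagrangian $L$. By Proposition 3.1, $L\cap A=0$. Proposition 4.2 gives a biextension of $V=\mathbb G_a^n$ with metric group $(A,q)$.

Write its matrix as $w-w^*$. Form the central extension of $V$ by $\mathbb G_a$ with cocycle $\pm x\cdot wy$, and put the Artin–Schreier local system on $\mathbb G_a$. For one choice of sign, the commutator biextension is the given one. This central pair defines a nondegenerate twisted group $\mathcal V$ with underlying group $V$ and metric group $(A,q)$.

For $a\in A$, the maps $\gamma_{v,a}$ define an object $\check a$ of the Drinfeld centre of $\mathcal V_k$, with self-braiding $q(a)$. Again $a\mapsto[\check a]$ is a $\Gamma$-equivariant homomorphism.

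*Step 3: gluing along $A$.* Let $\mathcal G$ be obtained from $\mathcal K\times\mathcal V$ by pushout along the sum $\Lambda\times\Lambda\to\Lambda$. In the Drinfeld centre of $\mathcal G$, consider the objects locally isomorphic to some $\hat a\,\check a^{-1}$. They form a braided group stack $\mathcal B$ on the small étale site of $k_0$, with $\pi_0\mathcal B=A$ and $\pi_1\mathcal B=\Lambda$.

All self-braidings in $\mathcal B$ vanish, since $-q(a)+q(-a)=0$. So $\mathcal B$ is a strictly commutative Picard stack. By [Del, §1.4], it is classified by an element of
$$\operatorname{Ext}^2_\Gamma(A,\Lambda)=H^2\bigl(\Gamma,\operatorname{Hom}(A,\Lambda)\bigr)=0,$$
where the first equality holds because $\Lambda$ is divisible. Hence there is a braided monoidal section $z:A\to\mathcal B$ over $k_0$.

Form the quotient $\mathcal Q=\mathcal G/z(A)$. Explicitly, it is the stackification of the following monoidal prestack. The objects are those of $\mathcal G$. A morphism from $x$ to $y$ is a pair $(a,\ x\to z(a)y)$. Composition uses the monoidal structure of $z$. The tensor product of two morphisms is
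$$xx'\to z(a)\,y\,z(a')\,y'\to z(a)z(a')\,yy'\to z(a+a')\,yy',$$
where the middle arrow is the half-braiding of $z(a')$. The interchange law holds because $z$ is braided.

In $\mathcal Q$ there is a tautological isomorphism $z(a)\cong1$. By the formula above, it carries the half-braiding of $z(a)$ to the trivial one.

The underlying group of $\mathcal Q$ is
$$Q=(K\times V)/\{(a,-a):a\in A\}.$$
The functors $\mathcal K\to\mathcal Q$ and $\mathcal V\to\mathcal Q$ are fully faithful, and $Q^\circ=V$ is central. So $\mathcal Q$ is nondegenerate, with metric group $(A,q)$ and with $\pi_0Q=K/A$.

*Step 4: identifying the category.* Objects $x$ of $\mathcal K$ and $v$ of $\mathcal V$ commute tautologically in $\mathcal G$. This commutation is a normalized section of $E|_{V\times x}$, so it is $\gamma_{v,x}$. Thus $K$ lies in the kernel of $Q\to V^*$, and comparing orders shows that it equals this kernel. Hence $\mathcal D(\mathcal Q)=\mathcal D$, with the action $\rho'$.

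For any object $u\in\mathcal Q(k)$ over $A$, the maps $\gamma_{u,x}^{-1}$ form a half-braiding with respect to $x\in\mathcal K(k)$. This half-braiding is natural and multiplicative in $u$. For $u=\check a$, it is the given half-braiding, since both are the tautological commutation. For $u=z(a)$, it is also the given one, by Step 3. Since $\hat a\cong z(a)\check a$ as central objects, the half-braiding of $\hat a$ is $\gamma_{a,x}^{-1}$.

So $\mathcal C(\mathcal Q)$ is the centralizer of the objects $\hat a$ in $\mathcal Z(\mathcal D)$. By (C3), this is $\mathcal C$, and the Galois action on it is $\rho$. Propositions 6.2 and 6.1 now realize $(\mathcal C,\rho)$ by a central pair on a unipotent $k_0$-group $G$. Let $e$ be its idempotent.

*Step 5: passing to a connected group.* We carry out the construction of [De2, §3.1] over $k_0$. Embed an algebraic model of $G$ in a unitriangular group $U$. By Chevalley's theorem, there are a $k_0$-representation $Y$ of $U$ and a vector $y\in Y(k_0)$ with stabilizer $G$. Let $e_y$ be the idempotent on the dual vector group $Y^\vee$ attached to $\mathrm{AS}(y)$.

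By [De2, §3.1], the functor
$$M\longmapsto\operatorname{ind}_{Y^\vee\rtimes G}^{Y^\vee\rtimes U}(e_y\boxtimes M)$$
sends $e$ to a minimal idempotent on the connected group $Y^\vee\rtimes U$, and it gives an equivalence of the associated modular categories. All the data are defined over $k_0$, so the equivalence commutes with $\Gamma$. ∎

## 8. Proofs of the corollaries

### Corollary B

Put $A=A_{\mathcal C}$. If $A=0$, then $\varepsilon=\xi=1$ and there is nothing to prove.

Otherwise, the Lagrangians of $A\otimes k$ form two families. An element of $O(A)$ interchanges them exactly when its Dickson invariant is nontrivial. The map $1\otimes\sigma$ interchanges them exactly when $A$ is not hyperbolic and $\nu(\sigma)=1$. By Proposition 3.1, condition (1) therefore says that $\Gamma$ preserves each family. This is necessary for $\operatorname{tw}_\rho(A)$ to be hyperbolic.

Under the hypotheses, every quadratic form of dimension at least $3$ over $k^\Gamma$ is isotropic. For $C_1$ fields this is clear. Over a perfect field of characteristic $2$, choose two independent orthogonal vectors. On their span, the form is the square of a linear form.

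So $\operatorname{tw}_\rho(A)$ is the sum of a hyperbolic space and a plane. The two isotropic lines of this plane over $k$ correspond to the two families. Under (1) both lines are rational, and the form is hyperbolic.

Finally, finite fields are $C_1$. Over $\mathbb F_{p^r}$, the arithmetic Frobenius $\sigma$ satisfies $\nu(\sigma)=r\bmod2$ and $\rho_{G,e}(\sigma)=(F^*)^{-1}$. Since $\operatorname{Aut}(\mathcal C)$ is finite, any value of $\rho(\sigma)$ defines a continuous action. ∎

### Corollary D

Take the pointed category $\mathcal C$ of $(\mathbb F_p^{2m},\sum x_i^2)$. Its group of braided autoequivalences is the orthogonal group, which preserves no nonzero totally isotropic subspace. Hence $A_{\mathcal C}=\mathbb F_p^{2m}$.

Given nonzero $a_1,\dots,a_{2m}\in k^\Gamma$, let $\sigma$ act on the $i$-th coordinate by $\sigma(\sqrt{a_i})/\sqrt{a_i}$. The twist is $\langle a_1,\dots,a_{2m}\rangle$.

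Over $\overline{\mathbb F}_p(s,t)$, take $\langle1,s,t,st\rangle$. Both $\varepsilon\circ\rho$ and $\nu$ are trivial, so (1) holds. But the form is anisotropic, as one sees from the $t$-adic and $s$-adic valuations. By Springer's odd degree theorem, it stays anisotropic over the perfect closure. ∎

### Corollary C

The first assertion is Corollary B with $\Phi=1$. For the second, we construct a category in $\mathfrak C_p^-$ with an $\operatorname{Aut}(\mathcal C)$-stable reduction whose space is $(\mathbb F_{p^2},\mathrm{Nm})$, on which every autoequivalence acts by a scalar.

Let $O=W(\mathbb F_{p^2})$. Consider the metric group
$$B=(O/p^3O,\ \mathrm{Nm}/p^3)\ \perp\ (\mathbb F_p^{19}\oplus\mathbb F_p^{19},\ x\cdot y)$$
and its isotropic subgroup $I=p^2O/p^3O\oplus\mathbb F_p^{19}\oplus0$. The quotient $A=I^\perp/I$ is $(\mathbb F_{p^2},\mathrm{Nm})$. Multiplication by $p$ identifies $A$ with the plane $pI^\perp\subset I$.

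The space $I$ has dimension $21$. Choose a basis
$$e_i,\ u_{ij},\ v_{ij}\qquad(1\le i\le3,\ \ 1\le j\le i+1)$$
such that $pI^\perp=\{\sum c_ie_i:\sum c_i=0\}$.

Put $P=\operatorname{Hom}(I,\mathbb F_p)$, and let $\mathcal D$ be the de-equivariantization of the pointed category of $B$ along $I$. Twist this braided $P$-crossed category by the $3$-cocycle
$$\omega(x,y,z)=\psi\Bigl(\sum_{i,j}e_i(x)u_{ij}(y)v_{ij}(z)\Bigr).$$
That is, form $\bigoplus_{x\in P}\mathcal D_x\boxtimes\delta_x\subset\mathcal D\boxtimes\mathrm{Vec}_P^\omega$. Let $\mathcal C$ be its equivariantization. By definition, $\mathcal C\in\mathfrak C_p^-$. Its part of degree $0\in P$ is still the pointed category of $I^\perp$. So $\mathcal E=\operatorname{Rep}P$ is a reduction with space $A$.

Put $t=\sum_{i,j} e_i\wedge u_{ij}\wedge v_{ij}$. Every simple object of $\mathcal D$ admits an equivariant structure. Hence the simple objects of $\mathcal C$ over a given simple object of degree $x$ are irreducible projective representations of $P$, with commutator $\psi(t(x,\cdot,\cdot))^{\pm1}$. Under tensoring with $I$, each has stabilizer
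$$I_x=\{t(x,y,\cdot):y\in P\}.$$
The $i$-th block of coordinates contributes the following to $\dim I_x$:

* $0$, if $x$ vanishes on that block;
* $2$, if $x$ is nonzero on that block and $e_i(x)=0$;
* $2i+2$, if $e_i(x)\ne0$.

So the invertible objects of $\mathcal C$ form the group $I^\perp$. The two-dimensional stabilizers are exactly the planes $\langle e_i,w\rangle$ with $0\ne w\in\operatorname{span}_j(u_{ij},v_{ij})$. These are also the stabilizers in $I^\perp$, because $A$ acts freely on the simple objects of $\mathcal D$.

Every autoequivalence permutes these planes. They span $I$, so $\mathcal E$ is $\operatorname{Aut}(\mathcal C)$-stable. The only lines lying in more than one of the planes are the $\langle e_i\rangle$. The line $\langle e_i\rangle$ lies in $(p^{2i+2}-1)/(p-1)$ of them, so each of these three lines is preserved.

An autoequivalence therefore preserves the three distinct lines $pI^\perp\cap\langle e_i,e_j\rangle$ of the plane $pI^\perp$. It acts on this plane, and hence on $A$, by a scalar.

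If $\mathbb F_{p^2}\not\subset k_0$, some $\sigma\in\Gamma$ has $\nu(\sigma)=1$. For any $\rho$, the map $\rho(\sigma)\otimes\sigma$ then interchanges the two Lagrangians of $A\otimes k$. By Corollary 3.3 and Theorem A, the pair $(\mathcal C,\rho)$ does not occur over $k_0$. ∎
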